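\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The large-argument asymptotics of the Fox $H$-function]{Error bounds for the large-argument asymptotic expansions of the Fox $H$-function, the Meijer $G$-function and the generalized hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain exact remainders and explicit error bounds for the large-argument asymptotic expansions of the general Fox $H$-function. They hold for complex parameters and in every direction, Stokes lines included, and they cover both the exponential and the algebraic series. The constant in the bound for the exponential series is shown to be asymptotically optimal up to a factor that depends only on the number of parameters, and the exact rate of divergence of this series is determined. We also turn the series into a convergent sequence of rational approximations with an error bound. The results apply to the Meijer $G$-function, to the generalized hypergeometric and Fox--Wright functions, and to the inverse Mellin transforms used in the computation of $L$-functions.
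\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The subject of this paper is the large-$z$ behaviour of the Fox $H$-function
\[
H^{m,n}_{p,q}(z)=\frac{1}{2\pi i}\int_{\mathcal L}\frac{\prod_{j=1}^m\Gamma(b_j+B_js)\prod_{j=1}^n\Gamma(1-a_j-A_js)}{\prod_{j=m+1}^q\Gamma(1-b_j-B_js)\prod_{j=n+1}^p\Gamma(a_j+A_js)}z^{-s}ds .
\]
Here $0\le n\le p$, $1\le m\le q$, the $A_j$, $B_j$ are positive, the $a_j$, $b_j$ are complex, and $z$ lies on the Riemann surface of the logarithm. The poles of the gamma functions in the first product of the numerator (the \emph{left poles}) are supposed to be distinct from those in the second (the \emph{right poles}). The positively oriented loop $\mathcal L$ begins and ends at $-\infty$, on horizontal lines below and above all the poles, and it encloses the left poles but no right pole. We assume that $\Delta=\sum B_j-\sum A_j>0$, which is the case in which the expansions at infinity can diverge. The $H$-function contains the Meijer $G$-function and the generalized hypergeometric and Fox--Wright functions, and hence the Bessel, Whittaker, Lommel, Struve and Mittag-Leffler functions. In general it satisfies no linear differential equation with polynomial coefficients.

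Replacing $s$ by $(s-\vartheta)/\Delta$, where $\vartheta=\sum b_j-\sum a_j+\frac12(p-q+1)$, expresses the function as $\Delta^{-1}z^{\vartheta/\Delta}$ times an $H$-function of $z^{1/\Delta}$ whose parameters satisfy
\begin{equation}\label{norm}
\sum_{j=1}^qB_j-\sum_{j=1}^pA_j=1,\qquad \sum_{j=1}^q\left(b_j-\tfrac12\right)-\sum_{j=1}^p\left(a_j-\tfrac12\right)=-\tfrac12 .
\end{equation}
We therefore assume \eqref{norm} without loss of generality. Put
\[
h=\prod_{j=1}^qB_j^{B_j}\prod_{j=1}^pA_j^{-A_j},\quad \lambda=(2\pi)^{\frac{p-q+1}{2}}\prod_{j=1}^qB_j^{\frac12-b_j}\prod_{j=1}^pA_j^{a_j-\frac12},\quad \Phi(s)=\frac{\lambda}{h^{s}}\frac{\prod_{j=1}^q\Gamma(b_j+B_js)}{\prod_{j=1}^p\Gamma(a_j+A_js)},
\]
and let $H(z)=\lambda H^{m,n}_{p,q}(hz)$ and $E(z)=\lambda H^{q,0}_{p,q}(hz)$, with the same parameters. Thus $E$ is the inverse Mellin transform of $\Phi$. We write $\theta=\arg z$ throughout.

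The asymptotic theory is due to Barnes \cite{Barnes}, Wright \cite{Wright}, Meijer \cite{Meijer} and, in full generality, Braaksma \cite{Braaksma}. One has
\begin{equation}\label{series}
E(z)\sim e^{-z}\sum_{k=0}^\infty\frac{c_k}{z^k}\qquad(z\to+\infty),
\end{equation}
where $c_0=1$ and the $c_k$ can be computed recursively from $\Phi(s)\sim\sum c_k\Gamma(s-k)$ (see \cite[Appendix]{Paris2}). The expansion of $H(z)$ consists of an algebraic series and finitely many rotated copies of \eqref{series}. In these works the remainders are given by order estimates only.

Realistic error bounds are known for functions attached to second-order equations. Olver's bounds \cite[Ch.~7]{Olver} cover the Whittaker functions. Boyd \cite{Boyd} expressed the remainder for $K_\nu$ as a Stieltjes transform, and Nemes derived sharp bounds from representations of this type for the Bessel functions \cite{Nemes2} and the Lommel functions \cite{Nemes1,Nemes3}. The arguments of Boyd and Nemes rest on the positivity of a kernel, which is lost in general because the $c_k$ oscillate. For equations of higher order there are remainder representations with order estimates \cite{OD}, formulae for the Stokes matrices \cite{DM}, and a general algorithm for certified evaluation \cite{vdH}. Exponentially improved expansions of Wright functions were studied by Wong and Zhao \cite{WZ} and by Paris \cite{Paris1,Paris2}, and convergent factorial series for gamma quotients with $\Delta=0$ by Karp and Prilepkina \cite{KP}. However, we know of no explicit and realistic bound for the remainder of \eqref{series}, even for the general ${}_pF_q$. Johansson \cite[\S2.2]{Johansson} identifies the lack of concrete error bounds as an obstacle to the rigorous computation of these functions. Our aim is to supply such bounds for the whole class of $H$-functions.

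We need some notation. An \emph{exponential polynomial} is a finite sum $f(s)=\sum f_\omega e^{-i\omega s}$ with real \emph{frequencies} $\omega$ and non-zero coefficients $f_\omega$, and we put $\|f\|=\sum|f_\omega|$. Let $\alpha=\pi\sum A_j$ and
\[
P(s)=\prod_{j=1}^q2\sin\pi(b_j+B_js),\qquad Q(s)=\prod_{j=1}^p2\sin\pi(a_j+A_js).
\]
A finite long division (Lemma \ref{division}) gives
\begin{equation}\label{div1}
\frac{P(s)}{Q(s)}=2\sin\pi s+\sum_{\omega\in\Omega}d_\omega e^{-i\omega s}+\frac{V(s)}{Q(s)},
\end{equation}
where $\Omega$ is a finite subset of $(-\pi,\pi)$, $d_\omega\ne0$, and $V$ is an exponential polynomial with frequencies in $(-\alpha,\alpha]$. In particular, $V=0$ if $p=0$. Let $\omega_*=\max_{\omega\in\Omega}|\omega|$, with $\omega_*=0$ if $\Omega$ is empty. The function
\[
\Psi(s)=\Phi(s)\frac{P(s)}{Q(s)}=(2\pi)^{q-p}\frac{\lambda}{h^{s}}\frac{\prod_{j=1}^p\Gamma(1-a_j-A_js)}{\prod_{j=1}^q\Gamma(1-b_j-B_js)}
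\]
has finitely many poles in any left half-plane. At a pole $v$ we write
\[
\Res_{s=v}\Psi(s)t^{-s}=t^{-v}\sum_{k\geq 0}r_{v,k}\log^kt .
\]
Let $\sigma_0$ be the largest of the numbers $0$, $(\frac12-\Re a_j)/A_j$ and $(\frac12-\Re b_j)/B_j$. We call $\sigma$ \emph{admissible} if $\sigma>\sigma_0$ and no $\Re a_j+A_j\sigma$ is an integer. For such $\sigma$, and with $(\sigma)$ denoting the line $\Re s=\sigma$ directed upwards, we define
\begin{equation}\label{Gdef}
G(t)=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)\frac{V(s)}{Q(s)}t^{-s}ds-\sum_{\Re v<\sigma}\Res_{s=v}\Psi(s)t^{-s},\qquad|\arg t|<\frac\pi2 .
\end{equation}
This does not depend on $\sigma$, because $\Phi V/Q-\Psi$ is analytic for $\Re s>\sigma_0$.

Our first theorem gives the remainder of \eqref{series} and describes its Stokes phenomenon exactly.

\begin{theorem}\label{thm1}
For an integer $N>\sigma_0$ and $-\pi<\theta\le\pi$, let
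\begin{equation}\label{RN}
R_N(z)=\frac{(-1)^N}{2\pi z^N}\left(\sum_{\omega\in\Omega}d_\omega\int_0^{\infty e^{-i\omega/2}}\frac{t^{N-1}e^{-t}E(te^{i\omega})}{1+t/z}dt+\int_0^{+\infty}\frac{t^{N-1}e^{-t}G(t)}{1+t/z}dt\right).
\end{equation}
If $-z$ lies on one of the rays of integration, the limit from smaller values of $\theta$ is meant. Then $F(z)=\sum_{k=0}^{N-1}c_kz^{-k}+R_N(z)$ does not depend on $N$, and
\begin{equation}\label{conn}
E(z)=e^{-z}F(z)+i\sum_{\substack{\omega\in\Omega\\ \omega>2\pi-2\theta}}d_\omega E(ze^{i(\omega-\pi)})-i\sum_{\substack{\omega\in\Omega\\ \omega\le-2\pi-2\theta}}d_\omega E(ze^{i(\omega+\pi)}).
\end{equation}
In particular, $E(z)=e^{-z}F(z)$ for $|\theta|<\pi-\frac12\omega_*$.
\end{theorem}

By the reflection formula, the integrand of $H(z)$ is $\Phi(s)T(s)z^{-s}/Q(s)$, where
\[
T(s)=(2\pi)^{m+n-q}\prod_{j=m+1}^q2\sin\pi(b_j+B_js)\prod_{j=n+1}^p2\sin\pi(a_j+A_js).
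\]
For any real $\theta$, two further divisions give
\begin{equation}\label{div2}
T=PU_0+QU_1+U_2,\quad U_1(s)=\sum_{-\pi<\theta+\omega\le\pi}u_\omega e^{-i\omega s},\quad U_2(s)=\sum_{-\alpha<\theta+\omega\le\alpha}w_\omega e^{-i\omega s},
\end{equation}
with exponential polynomials $U_0$, $U_1$ and $U_2$. The algebraic series, truncated at $\sigma$, is
\[
S_\sigma(z)=\sum_{\Re v<\sigma}\Res_{s=v}\Psi(s)U_0(s)z^{-s}-\sum_{\substack{v\text{ a right pole}\\ \Re v<\sigma}}\Res_{s=v}\Phi(s)\frac{T(s)}{Q(s)}z^{-s}.
\]

\begin{theorem}\label{thm2}
For every real $\theta$ and every admissible $\sigma$,
\begin{equation}\label{Hdec}
H(z)=\sum_\omega u_\omega E(ze^{i\omega})+S_\sigma(z)+\widehat R_\sigma(z),\qquad\widehat R_\sigma(z)=\frac1{2\pi i}\int_{(\sigma)}\Phi(s)\frac{U_2(s)}{Q(s)}z^{-s}ds .
\end{equation}
Repeated substitution of \eqref{conn} into the first sum stops after finitely many steps and gives, for $N>\sigma_0$,
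\begin{equation}\label{Hfull}
H(z)=\sum_{\tau}\gamma_\tau e^{-ze^{i\tau}}\left(\sum_{k=0}^{N-1}\frac{c_k}{(ze^{i\tau})^k}+R_N(ze^{i\tau})\right)+S_\sigma(z)+\widehat R_\sigma(z).
\end{equation}
The sum over $\tau$ is finite, $-\pi<\theta+\tau\le\pi$, and the $\gamma_\tau$ depend only on $\theta$ and the parameters.
\end{theorem}

The next two theorems bound all the remainders in \eqref{Hfull}. They involve the elementary quantities
\[
M(\sigma)=\exp\left(\frac1{12\sigma}+\frac{D}{\sigma-\sigma_0}\right),\qquad D=\sum_{j=1}^p\frac{12|a_j-\frac12|^2+1}{24A_j}+\sum_{j=1}^q\frac{12|b_j-\frac12|^2+1}{24B_j},
\]
\[
\kappa(\sigma)=\prod_{j=1}^p\frac{e^{\pi|\Im a_j|}}{|\sin\pi(\Re a_j+A_j\sigma)|},\qquad\ell(\varphi)=\begin{cases}1&\text{if }\cos\varphi\ge0,\\ |\csc\varphi|&\text{if }\cos\varphi<0.\end{cases}
\]
We denote by $\langle v\rangle$ the distance from $v$ to $[0,+\infty)$, and we put $\Gamma_k(x)=\int_0^{+\infty}t^{x-1}e^{-t}(1+|\log t|)^kdt$. Only $\Gamma_0=\Gamma$ is needed when the poles of $\Psi$ are simple.

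\begin{theorem}\label{thm3}
Let $N>2\sigma_0$ be an integer and let $\sigma<N$ be admissible. Put
\begin{align*}
C_{N,\omega}&=\frac{|d_\omega|}{2\pi}\frac{M(N/2)\,\Gamma(N)}{(2\cos(\omega/2))^N},\\
C_N'&=\frac1{2\pi}\sum_{\Re v<\sigma}\sum_k|r_{v,k}|e^{\langle v\rangle/\sqrt N}\Gamma_k(N-\Re v)+\frac{\|V\|\kappa(\sigma)M(\sigma)}{2\pi}\frac{\sqrt{\Gamma(2\sigma)\Gamma(2N-2\sigma)}}{2^N},
\end{align*}
and $\ell_N(\theta,\omega)=\min\big(\ell(\theta+\frac\omega2),\sqrt{e(N+1)}\sec\frac\omega2\big)$. Then, for $-\pi<\theta\le\pi$,
\begin{equation}\label{bound}
|R_N(z)|\le\frac1{|z|^N}\left(\sum_{\omega\in\Omega}C_{N,\omega}\,\ell_N(\theta,\omega)+C_N'\,\ell_N(\theta,0)\right).
\end{equation}
In particular, with $C_N=\sum_{\omega\in\Omega}C_{N,\omega}+C_N'$,
\begin{equation}\label{simple}
|R_N(z)|\le\frac{C_N}{|z|^N}\times\begin{cases}1&\text{if }|\theta|\le\frac12(\pi-\omega_*),\\ \sqrt{e(N+1)}\sec\frac{\omega_*}2&\text{otherwise.}\end{cases}
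\end{equation}
\end{theorem}

For $N\le2\sigma_0$, one adds the moduli of the intervening terms to a bound of higher index.

\begin{theorem}\label{thm4}
For every real $\theta$ and every admissible $\sigma$,
\begin{equation}\label{algbound}
\big|\widehat R_\sigma(z)\big|\le\kappa(\sigma)M(\sigma)\frac{\Gamma(\sigma)}{|z|^\sigma}\sum_\omega|w_\omega|\min\left(\frac{\alpha}{\pi(\alpha^2-(\theta+\omega)^2)},\frac{\sqrt\sigma}2\right).
\end{equation}
\end{theorem}

Since $z^NR_N(z)\to c_N$ as $z\to+\infty$, no constant smaller than $|c_N|$ can replace $C_N$ in \eqref{simple}. The following theorem compares the two. Let $\rho$ be the least of the numbers $2\cos(\omega/2)$, $\omega\in\Omega$, together with the number $1$ if $\Psi$ has a pole.

\begin{theorem}\label{thm5}
If $\Omega$ is empty and $\Psi$ is entire, then $R_N=0$ for all $N>\sigma_0$, so that \eqref{series} terminates and is exact. In every other case, fix an admissible $\sigma$, chosen so that $\sigma>\Re v+\frac14$ for some pole $v$ of $\Psi$ if there is one. Then
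\[
\limsup_{N\to+\infty}\frac{|c_N|}{C_N}\ge\frac1{\sqrt{p+2}}\qquad\text{and}\qquad\limsup_{N\to+\infty}\left(\frac{|c_N|}{N!}\right)^{1/N}=\lim_{N\to+\infty}\left(\frac{C_N}{N!}\right)^{1/N}=\frac1\rho .
\]
\end{theorem}

The proof gives an asymptotic formula for $c_N$, namely \eqref{late}. It also shows that $|c_N|/C_N\to1$ whenever a single summand of $C_N$ dominates the others.

Truncation of a divergent series gives limited accuracy for a fixed $z$. Our last theorem removes this limitation by averaging the partial sums $f_k(z)=\sum_{j<k}c_jz^{-j}$. We write $L_J$ for the Laguerre polynomial of degree $J$.

\begin{theorem}\label{thm6}
Let $N>\sigma_0$ be an integer, let $0<\beta<\min(1,1+\cos\omega_*)$, and put
\[
\phi(t)=\frac{t^{N-1}e^{-t}}{2\pi}\Big(\sum_{\omega\in\Omega}d_\omega E(te^{i\omega})+G(t)\Big),\qquad I=\int_0^{+\infty}e^{\beta t}|\phi(t)|dt .
\]
Then $I$ is finite and, for $|\theta|<\pi$ and every integer $J\ge0$,
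\begin{equation}\label{rational}
\left|e^zE(z)-\frac1{L_J(-2\beta z)}\sum_{k=0}^J\binom Jk\frac{(2\beta z)^k}{k!}f_{N+k}(z)\right|\le\frac{I\,\ell(\theta)}{|z|^N|L_J(-2\beta z)|}.
\end{equation}
For fixed $z$, the right-hand side is $\mathcal O\big(J^{1/4}\exp(-2\Re\sqrt{2\beta Jz})\big)$ as $J\to+\infty$.
\end{theorem}

Several ingredients of the proofs are borrowed. The removal of growing exponentials from the trigonometric factor of a Mellin--Barnes integrand goes back to Meijer \cite{Meijer} and Braaksma \cite{Braaksma}. The form of \eqref{RN} is modelled on \cite{Boyd}, and a rotation of the path near a Stokes line is used in \cite{Nemes2}. The averages in \eqref{rational} are Pad\'e-type approximants \cite{Brezinski}, used as in \cite{CVZ}. Two other steps make the general case accessible: Cauchy's formula in the Mellin variable takes the place of a differential equation, and Plancherel's theorem takes the place of positivity.

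Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{section2}, Theorems \ref{thm3}--\ref{thm5} in Section \ref{section3}, and Theorem \ref{thm6} in Section \ref{section4}. Section \ref{section5} treats particular functions, and Section \ref{section6} discusses the quality of the bounds. Two elementary estimates are collected in Appendix \ref{appendixa}.

\section{Proof of the formulae for the remainders}\label{section2}

We begin with the division of exponential polynomials.

\begin{lemma}\label{division}
Let $g$ be an exponential polynomial with extreme frequencies $\pm\gamma$, $\gamma\geq0$, and let $\theta$ be real. Every exponential polynomial $f$ can be written uniquely as $f=gf_1+f_2$, where $f_1$ and $f_2$ are exponential polynomials and the frequencies of $f_2$ satisfy $-\gamma<\theta+\omega\le\gamma$.
\end{lemma}

\begin{proof}
If $\gamma=0$, then $g$ is a constant and $f_2=0$. Otherwise let $\eta$ be the least gap between the frequencies of $g$. A term of $f$ with $\theta+\omega>\gamma$ can be cancelled by a multiple of $g(s)e^{-i(\omega-\gamma)s}$, which introduces frequencies only in $[\omega-2\gamma,\omega-\eta]$. A term with $\theta+\omega\le-\gamma$ can be cancelled by a multiple of $g(s)e^{-i(\omega+\gamma)s}$, which introduces frequencies only in $[\omega+\eta,\omega+2\gamma]$. In neither case is the far end of the permitted interval passed. Treating all the offending terms at once moves the outermost ones inwards by at least $\eta$, so the process stops. Extreme frequencies add under multiplication, so those of a non-zero multiple of $g$ differ by at least $2\gamma$. This proves uniqueness.
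\end{proof}

The extreme frequencies of $Q$ and $P$ are $\pm\alpha$ and $\pm(\alpha+\pi)$. By \eqref{norm} and the identity $2\sin\pi x=e^{i\pi(x-1/2)}+e^{-i\pi(x-1/2)}$, the extreme terms of $P(s)$ and $2\sin(\pi s)Q(s)$ agree. Dividing their difference by $Q$, with $\theta=0$, gives \eqref{div1}. Dividing $T$ by $P$, and the remainder by $Q$, gives \eqref{div2}.

Next put
\[
W(s)=\frac{\Phi(s)}{\Gamma(s)},\qquad W^*(s)=\frac{\Psi(s)\Gamma(1-s)}{2\pi}=W(s)\frac{P(s)}{2\sin(\pi s)Q(s)}.
\]
By Stirling's formula and \eqref{norm}, $W(s)\to1$ as $s\to\infty$ in any right half-plane, and $W^*(s)\to1$ as $s\to\infty$ in any left half-plane. Choose $Y>0$ so that the zeros of $PQ$ lie in $|\Im s|<Y$. For $|\Im s|\ge Y$ we have $|Q(s)|\asymp e^{\alpha|\Im s|}$ and $|P(s)|\asymp e^{(\alpha+\pi)|\Im s|}$, and so $W$, $W^*$ and $V/Q$ are bounded there.

For $\sigma>\sigma_0$, let $\mathcal L_\sigma$ be the positively oriented boundary of the half-strip $\Re s\le\sigma$, $|\Im s|\le Y$. It encloses all the poles of $\Phi$, and therefore
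\begin{equation}\label{loop}
E(z)=\frac1{2\pi i}\int_{\mathcal L_\sigma}\Phi(s)z^{-s}ds .
\end{equation}
In particular, $E(z)=\mathcal O(|z|^{-\sigma})$ as $z\to0$ with $\theta$ bounded. We shall use the following observation.
\begin{quote}
$(*)$ If an integrand is analytic and $\mathcal O\big(|\Gamma(s)||z|^{-\Re s}e^{\eta|\Im s|}\big)$ for $|\Im s|\ge Y$, where $\eta<\frac\pi2$, then the path $\mathcal L_\sigma$ may be replaced by $(\sigma)$.
\end{quote}
Indeed, $|\Gamma(s-k)|\le|\Im s|^{-k}|\Gamma(s)|$ for $k=0,1,\ldots$, so by Stirling's formula the horizontal parts contribute nothing in the limit $Y\to+\infty$. Thus \eqref{loop} may be taken along $(\sigma)$ when $|\theta|<\frac\pi2$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix an admissible $\sigma<N$ and put
\begin{align*}
X_+(s)&=\frac{\Phi(s)}{\Gamma(s-N+1)}=(s-1)\cdots(s-N+1)W(s),\\
X_-(s)&=\frac{(-1)^{N-1}}{2\pi}\Gamma(N-s)\Psi(s)=(s-1)\cdots(s-N+1)W^*(s).
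\end{align*}
The function $X_+$ is analytic for $\Re s\ge\sigma$, and $X_-$ is analytic for $\Re s\le\sigma$ apart from the poles of $\Psi$. Both are $\mathcal O(|s|^{N-1})$ at infinity in these half-planes. By the reflection formula and \eqref{div1},
\[
X(s):=X_+(s)-X_-(s)=\frac{(-1)^N}{2\pi}\Gamma(N-s)\Phi(s)\left(\sum_{\omega\in\Omega}d_\omega e^{-i\omega s}+\frac{V(s)}{Q(s)}\right).
\]
In a narrow strip about $(\sigma)$ this function is analytic and $\mathcal O(|s|^{N-1}e^{-(\pi-\omega_*)|\Im s|})$. Define
\[
Z_\pm(s)=\frac1{2\pi i}\int_{(\sigma)}\frac{X(u)}{s-u}du,\qquad\pm(\Re s-\sigma)>0 .
\]
A small shift of the line shows that $Z_\pm$ extend to bounded analytic functions on slightly larger half-planes, and that $Z_+-Z_-=X$ on the overlap. Hence $X_+-Z_+$ and $X_--Z_-$ together define a meromorphic function with finitely many poles which is $\mathcal O(|s|^{N-1})$ at infinity. By Liouville's theorem, it is the sum of its principal parts and a polynomial of degree less than $N$. We expand this polynomial in the basis $\Gamma(s-k)/\Gamma(s-N+1)$, $0\le k<N$, and obtain
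\begin{equation}\label{factorial}
\Phi(s)=\sum_{k=0}^{N-1}\tilde c_k\Gamma(s-k)+\Gamma(s-N+1)\left(Z_+(s)+\sum_{\Re v<\sigma}\Res_{u=v}\frac{X_-(u)}{s-u}\right)
\end{equation}
for $\Re s>\sigma$, with certain constants $\tilde c_k$.

Let $z>0$ and $\Re u<N$. Integration of the Mellin inversion formula for $x^{1-N}e^{-x}$ against $x^{u-1}$ over $(z,+\infty)$, followed by \cite[eq.~8.6.4]{NIST}, gives
\begin{equation}\label{terminant}
\frac{\Gamma(N-u)}{2\pi i}\int_{(N)}\frac{\Gamma(s-N+1)}{s-u}z^{-s}ds=\frac{\Gamma(N-u)\Gamma(u-N+1,z)}{z^{u}}=\frac{e^{-z}}{z^N}\int_0^{+\infty}\frac{t^{N-u-1}e^{-t}}{1+t/z}dt .
\end{equation}
We multiply \eqref{factorial} by $z^{-s}/(2\pi i)$, integrate along $(N)$ and apply \eqref{terminant}. The double integral converges absolutely because $|s-u|\ge N-\sigma$. In the term containing $d_\omega$, we turn the path of $t$ to $\arg t=-\omega/2$. On this ray,
\[
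|\Phi(u)e^{-i\omega u}t^{-u}|=|\Phi(u)|e^{\omega\Im u/2}|t|^{-\sigma}
\]
is integrable along $(\sigma)$. We may therefore integrate in $u$ first, which produces $E(te^{i\omega})$. In the same way, the term containing $V/Q$ and the residues together produce $G(t)$. The result is
\[
e^zE(z)=\sum_{k=0}^{N-1}\frac{\tilde c_k}{z^k}+R_N(z),\qquad z>0 .
\]
Letting $z\to+\infty$ and comparing with \eqref{series}, we find that $\tilde c_k=c_k$ and
\begin{equation}\label{cN}
c_N=\frac{(-1)^N}{2\pi}\left(\sum_{\omega\in\Omega}d_\omega\int_0^{\infty e^{-i\omega/2}}t^{N-1}e^{-t}E(te^{i\omega})dt+\int_0^{+\infty}t^{N-1}e^{-t}G(t)dt\right).
\end{equation}
Hence $R_N(z)-R_{N+1}(z)=c_Nz^{-N}$ in every direction, and $F$ does not depend on $N$.

It remains to continue the identity $E(z)=e^{-z}F(z)$ away from $\theta=0$. Each ray in \eqref{RN} can be turned slightly, so the one-sided limits exist. Let $\omega>0$. As $\theta$ increases through $\pi-\omega/2$, the pole $t=ze^{-\pi i}$ crosses the ray $\arg t=-\omega/2$ from right to left. The analytic continuation of the corresponding term of \eqref{RN} then exceeds that term by
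\[
-2\pi i\,\frac{(-1)^N}{2\pi z^{N-1}}\,d_\omega(-z)^{N-1}e^zE(ze^{i(\omega-\pi)})=id_\omega e^zE(ze^{i(\omega-\pi)}).
\]
If $\omega<0$ and $\theta$ decreases through $-\pi-\omega/2$, the pole $t=ze^{\pi i}$ crosses from left to right, and the excess is $-id_\omega e^zE(ze^{i(\omega+\pi)})$. This proves \eqref{conn} except on finitely many rays, where it follows by taking the limit from smaller $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
All the left poles lie in $\Re s<\sigma_0$. Deforming $\mathcal L$ into $\mathcal L_\sigma$ therefore produces the second sum in $S_\sigma(z)$, including its sign. By \eqref{div2}, the integrand on $\mathcal L_\sigma$ is
\[
\Psi(s)U_0(s)z^{-s}+\Phi(s)U_1(s)z^{-s}+\Phi(s)\frac{U_2(s)}{Q(s)}z^{-s}.
\]
As $\Re s\to-\infty$ in the half-strip, $\Psi(s)=2\pi W^*(s)/\Gamma(1-s)$ decays faster than any exponential. Hence the first term gives the first sum in $S_\sigma(z)$. The second gives $\sum u_\omega E(ze^{i\omega})$ by \eqref{loop}. Since $|U_2(s)/Q(s)|e^{\theta\Im s}$ is bounded for $|\Im s|\ge Y$, the third gives $\widehat R_\sigma(z)$ by $(*)$. This proves \eqref{Hdec}.

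In each term of the two sums in \eqref{conn}, the phase $\theta+\omega\mp\pi$ of the argument of $E$ has the same sign as $\theta$, and its absolute value is at most $|\theta|-(\pi-\omega_*)$. The substitution therefore stops, and \eqref{Hfull} follows.
\end{proof}

\section{Proof of the error bounds and of their sharpness}\label{section3}

The integrals in \eqref{RN} will be estimated by means of the following lemma, which requires no information on signs. It holds with equality when $g(w)=e^{-w}$, $\mu=1$, $\sigma=N/2$ and $|\varphi|=|\psi|$.

\begin{lemma}\label{plancherel}
Let $0<\sigma<N$, let $\zeta$ be a continuous function on $(\sigma)$ with $|\zeta|\le\mu$, and put $g(w)=\frac1{2\pi i}\int_{(\sigma)}\Gamma(s)\zeta(s)w^{-s}ds$. Then, for $|\varphi|,|\psi|<\frac\pi2$,
\[
\int_0^{+\infty}r^{N-1}e^{-r\cos\psi}|g(re^{i\varphi})|dr\le\mu\,\frac{\sqrt{\Gamma(2\sigma)\Gamma(2N-2\sigma)}}{(2\cos\varphi)^\sigma(2\cos\psi)^{N-\sigma}}.
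\]
\end{lemma}

\begin{proof}
Plancherel's theorem for the Mellin transform, applied to $g(w)$ and then to $e^{-w}$, gives
\[
\int_0^{+\infty}r^{2\sigma-1}|g(re^{i\varphi})|^2dr\le\frac{\mu^2}{2\pi}\int_{-\infty}^{+\infty}|\Gamma(\sigma+iy)|^2e^{2\varphi y}dy=\mu^2\int_0^{+\infty}r^{2\sigma-1}e^{-2r\cos\varphi}dr .
\]
Now apply the Cauchy--Schwarz inequality to $r^{\sigma-1/2}|g(re^{i\varphi})|$ and $r^{N-\sigma-1/2}e^{-r\cos\psi}$.
\end{proof}

By Proposition \ref{propA1}, the lemma applies to $E$ on the line $(N/2)$, with $\zeta=W$ and $\mu=M(N/2)$. By Propositions \ref{propA1} and \ref{propA2}, it applies to the integral in \eqref{Gdef}, with $\zeta=WV/Q$ and $\mu=\|V\|\kappa(\sigma)M(\sigma)$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By continuity, we may suppose that $-z$ lies on none of the rays in \eqref{RN}. Consider the term containing $d_\omega$. On its ray, $|1+t/z|^{-1}\le\ell(\theta+\omega/2)$. Lemma \ref{plancherel}, with $\varphi=-\psi=\omega/2$, bounds this term by $C_{N,\omega}\,\ell(\theta+\omega/2)|z|^{-N}$.

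The other entry in the minimum defining $\ell_N$ matters only if the ray makes an acute angle with $-z$. In that case we turn the ray away from $-z$ through the acute angle $\delta$ given by
\[
\sin\delta=\frac{\cos(\omega/2)}{\sqrt{N+1}} .
\]
This is permitted because $|\omega|/2+\delta<\frac\pi2$ and $E(w)=\mathcal O(|w|^{-N/2})$ in closed subsectors of $|\arg w|<\frac\pi2$. On the new ray $|1+t/z|\ge\sin\delta$. We apply the lemma with $\varphi=\omega/2\pm\delta$ and $\psi=-\omega/2\pm\delta$, for which
\[
\cos\varphi\cos\psi=\cos^2\frac\omega2-\sin^2\delta=\frac N{N+1}\cos^2\frac\omega2 .
\]
The factor $\ell(\theta+\omega/2)$ is thereby replaced by $(1+1/N)^{N/2}\csc\delta\le\sqrt{e(N+1)}\sec(\omega/2)$.

For the term containing $G$, we use the same two paths with $\omega=0$. The integral in \eqref{Gdef} is handled by the lemma as before and gives the last summand of $C_N'$. For the residues, write $t=x(1+i\tau)$ with $x>0$, where $\tau=0$ on the original path and $\tau=\pm N^{-1/2}$ on the turned one. Since $|\log(1+i\tau)|\le N^{-1/2}$ and $|1+i\tau|\ge1$, we have $|\log t|\le1+|\log x|$ and $|(1+i\tau)^{-v}|\le e^{\langle v\rangle/\sqrt N}$. Hence
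\[
\int\big|t^{N-v-1}e^{-t}\log^kt\big|\,|dt|\le(1+\tau^2)^{N/2}e^{\langle v\rangle/\sqrt N}\,\Gamma_k(N-\Re v).
\]
Together with the above estimates of $|1+t/z|$, this completes the proof of \eqref{bound}, and \eqref{simple} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{Hdec} and Propositions \ref{propA1} and \ref{propA2},
\[
\big|\widehat R_\sigma(z)\big|\le\frac{\kappa(\sigma)M(\sigma)}{2\pi|z|^\sigma}\sum_\omega|w_\omega|\int_{-\infty}^{+\infty}|\Gamma(\sigma+iy)|e^{(\theta+\omega)y-\alpha|y|}dy .
\]
The inequality $|\Gamma(\sigma+iy)|\le\Gamma(\sigma)$ gives the first entry of the minimum in \eqref{algbound}. For the second, we bound the exponential by $1$. Plancherel's theorem for $r^\sigma e^{-r}$ and $(\sigma-r)r^\sigma e^{-r}$ gives
\[
\int_{-\infty}^{+\infty}|\Gamma(\sigma+iy)|^2\Big(1+\frac{2y^2}\sigma\Big)dy=\frac{4\pi\Gamma(2\sigma)}{4^\sigma}=2\sqrt\pi\,\Gamma(\sigma)\Gamma\big(\sigma+\tfrac12\big)\le2\sqrt{\pi\sigma}\,\Gamma(\sigma)^2 .
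\]
The integral of $(1+2y^2/\sigma)^{-1}$ is $\pi\sqrt{\sigma/2}$. By the Cauchy--Schwarz inequality, the integral of $|\Gamma(\sigma+iy)|$ is therefore at most $\pi\sqrt\sigma\,\Gamma(\sigma)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We first show that $V=0$ if $\Psi$ is entire. The function $\Phi$ has no zeros in $\Re s>\sigma_0$, so $P/Q$, and hence $V/Q$, has no poles there. Now a non-zero exponential polynomial whose extreme frequencies differ by $\eta$ has $\eta x/(2\pi)+\mathcal O(1)$ zeros with $0\le\Re s\le x$, counted with multiplicity \cite{Langer}. We have $\eta=2\alpha$ for $Q$, whereas $\eta<2\alpha$ for a non-zero $V$. Hence $V=0$. If in addition $\Omega$ is empty, then $R_N=0$ by \eqref{Gdef} and \eqref{RN}.

In general, Lemma \ref{plancherel} applies to $E(w)-e^{-w}$ on the line $(N/2)$ with $\mu=M(N/2)-1=\mathcal O(N^{-1})$. Also, $2^{-N}\sqrt{\Gamma(2N-2\sigma)}=\mathcal O(N^{1/4-\sigma}\Gamma(N))$ for fixed $\sigma$. Thus \eqref{cN} gives
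\begin{equation}\label{late}
\begin{split}
(-1)^N2\pi c_N=\;&\sum_{\omega\in\Omega}\frac{d_\omega e^{-iN\omega/2}\,\Gamma(N)}{(2\cos(\omega/2))^N}\big(1+\mathcal O(N^{-1})\big)\\
&-\sum_{\Re v<\sigma}\sum_kr_{v,k}\Gamma^{(k)}(N-v)+\|V\|\,\mathcal O\big(N^{1/4-\sigma}\Gamma(N)\big).
\end{split}
\end{equation}
Here $\Gamma^{(k)}(N-v)\sim\Gamma(N)N^{-v}\log^kN$, and Laplace's method gives $\Gamma_k(N-\Re v)\sim\Gamma(N)N^{-\Re v}\log^kN$.

Consider the finitely many sequences $(2\cos(\omega/2))^{-N}$, $\omega\in\Omega$, and $N^{-\Re v}\log^kN$, where $\Re v<\sigma$ and $r_{v,k}\ne0$. In the non-terminating case there is at least one. Any two of them are either identical or of different orders of magnitude. Let $\varepsilon_N$ be the largest, so that $\varepsilon_N^{1/N}\to1/\rho$. The terms containing $\|V\|$ in \eqref{late} and in $C_N$ are $o(\varepsilon_N\Gamma(N))$, by the first paragraph and the choice of $\sigma$. Hence
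\[
\frac{(-1)^Nc_N}{\varepsilon_N\Gamma(N)}=\sum_{j=1}^l\xi_j\chi_j(N)+o(1),\qquad\frac{C_N}{\varepsilon_N\Gamma(N)}=\sum_{j=1}^l|\xi_j|+o(1),
\]
where $\xi_j\ne0$ and each $\chi_j(N)$ has the form $e^{-iN\omega/2}$ or $N^{-i\Im v}$.

At most two of the $\chi_j$ are of the first kind. At most $p$ are of the second, since $\Psi$ has at most $p$ poles on a vertical line. Both kinds occur together only if $|\omega|=2\pi/3$. Consequently $l\le p+2$ and, for $j\ne j'$, we have $\chi_j(N)\overline{\chi_{j'}(N)}=e^{i\eta N}N^{i\tau}$ with real $\eta$, $\tau$, where $|\eta|<\pi$ and $(\eta,\tau)\ne(0,0)$. The partial sums of $\sum e^{i\eta N}N^{i\tau-1}$ are bounded, and so
\[
\lim_{x\to+\infty}\frac1{\log x}\sum_{N\le x}\frac1N\Big|\sum_{j=1}^l\xi_j\chi_j(N)\Big|^2=\sum_{j=1}^l|\xi_j|^2\ge\frac1l\Big(\sum_{j=1}^l|\xi_j|\Big)^2 .
\]
It follows that $\limsup|c_N|/C_N\ge l^{-1/2}$. Since $|c_N|\le C_N$ and $\varepsilon_N^{1/N}\to1/\rho$, the remaining assertions follow as well.
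\end{proof}

\section{Proof of the error bound for the convergent approximations}\label{section4}

We now prove Theorem \ref{thm6}. By Theorem \ref{thm3}, $F(w)$ is bounded for $|w|\ge1$. As we saw in the proof of Theorem \ref{thm2}, iteration of \eqref{conn} expresses $E(w)$ through a bounded number of terms $e^{-w'}F(w')$ with $|w'|=|w|$ and $|\arg w'|\le|\arg w|$. Therefore
\begin{equation}\label{growth}
E(w)=\mathcal O(e^{-\Re w})\qquad\text{for }|w|\ge1,\ |\arg w|<\pi .
\end{equation}
The function $G(t)$ grows at most polynomially as $t\to+\infty$. Near the origin, $E$ and $G$ are $\mathcal O(|t|^{-\sigma})$ for any admissible $\sigma<N$. By the choice of $\beta$, it follows that $I$ is finite.

If $t=re^{i\psi}$ with $\psi$ between $-\omega/2$ and $0$, then \eqref{growth} gives
\[
e^{-t}E(te^{i\omega})=\mathcal O\big(e^{-2r\cos(\omega/2)\cos(\psi+\omega/2)}\big)=\mathcal O\big(e^{-2r\cos^2(\omega/2)}\big)
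\]
as $r\to+\infty$. For $z>0$, we may thus turn all the rays in \eqref{RN} to the positive axis. This gives
\[
e^zE(z)-f_{N+k}(z)=\frac{(-1)^{N+k}}{z^{N+k}}\int_0^{+\infty}\frac{t^k\phi(t)}{1+t/z}dt,\qquad k\ge0,
\]
and by analytic continuation the same holds for $|\theta|<\pi$. We multiply by $\binom Jk(2\beta z)^k/k!$ and sum over $k$. Since $L_J(x)=\sum_k\binom Jk(-x)^k/k!$, we obtain
\[
L_J(-2\beta z)e^zE(z)-\sum_{k=0}^J\binom Jk\frac{(2\beta z)^k}{k!}f_{N+k}(z)=\frac{(-1)^N}{z^N}\int_0^{+\infty}\frac{L_J(2\beta t)\phi(t)}{1+t/z}dt .
\]
The zeros of $L_J$ are positive, and $|L_J(x)|\le e^{x/2}$ for $x\ge0$ \cite[eq.~(7.21.3)]{Szego}. This proves \eqref{rational}. The final assertion follows from Perron's formula \cite[Theorem 8.22.3]{Szego}, by which $L_J(-x)\sim\frac12\pi^{-1/2}e^{-x/2}(Jx)^{-1/4}e^{2\sqrt{Jx}}$ for fixed $x$ with $|\arg x|<\pi$.

The constant $I$ can be bounded explicitly. Suppose that $N>2\sigma_0+1$. Then \eqref{conn} and Theorem \ref{thm3}, with $N-1$ in place of $N$, bound $t^{N-1}|E(te^{i\omega})|$ for all $t>0$ by $e^{-t\cos\omega}$ times an explicit polynomial in $t$. By the proof of Theorem \ref{thm4}, the integral in \eqref{Gdef} is at most $\frac12\|V\|\kappa(\sigma)M(\sigma)\sqrt\sigma\,\Gamma(\sigma)t^{-\sigma}$ in modulus. Hence $I$ is bounded by a finite sum of gamma integrals.

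\section{Application to particular functions}\label{section5}

We first recover two known cases. Take $p=0$, $q=2$, $B_1=B_2=\frac12$ and $b_{1,2}=\frac14\pm\frac\nu2$. Then $E(z)=\sqrt{2z/\pi}\,K_\nu(z)$ and $P(s)=2\sin\pi s+2\cos\pi\nu$, and \eqref{RN} reduces to Boyd's formula \cite{Boyd}. The Lommel function $S_{\mu,\nu}$ is a multiple of a function $G^{3,1}_{1,3}$. For it, $\alpha=\frac\pi2$ and $T$ is a constant, so that $U_0=U_1=0$ when $|\theta|<\frac\pi2$. In this sector \eqref{algbound} has the same shape as the bounds of Nemes \cite{Nemes3}: the last factor is bounded in closed subsectors and is of order $\sqrt\sigma$ near the Stokes lines. For real $\mu$ and $\nu$, the bounds of \cite{Nemes3} have the advantage of involving the first omitted term exactly.

For a Meijer $G$-function, the normalized parameters have $A_j=B_j=1/r$, where $r=q-p$. Define $e_k^\pm$ by
\[
\frac{\prod_{j=1}^q(1-xe^{\pm2\pi ib_j})}{\prod_{j=1}^p(1-xe^{\pm2\pi ia_j})}=\sum_{k=0}^\infty e_k^\pm x^k .
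\]
Letting $\Im s\to\pm\infty$ in \eqref{div1}, we see that the non-zero elements of $\Omega$ are among the numbers $\omega=\pm\pi(1-2k/r)$, $1\le k<r/2$, and that $d_\omega=\pm ie_k^\pm$. For $r\ge3$ and generic parameters, Theorem \ref{thm5} therefore gives $\rho=2\sin(\pi/r)$ if $p=0$ and $\rho=\min(1,2\sin(\pi/r))$ if $p\ge1$.

The Fox--Wright functions, and among them ${}_pF_{q-1}$, correspond to $m=1$ and $n=p$. The range $-\pi B_1<\theta\le\pi B_1$ covers the whole plane of the original variable. In this range $U_0=0$, so $S_\sigma$ is a partial sum of the classical algebraic series.

As an example, take $p=0$, $q=3$ and $B_j=b_j=\frac13$. Then $P(s)=2\sin\pi s+6\sin\frac\pi3(s+1)$, whence $\Omega=\{\pm\frac\pi3\}$, $d_{\pm\pi/3}=3e^{\pm\pi i/6}$ and $G=0$. With $z_\pm=ze^{\pm2\pi i/3}$ and $-\frac\pi3<\theta\le\frac\pi3$, formula \eqref{Hfull} reads
\[
{}_0F_2\big(;1,1;-(z/3)^3\big)=\frac{\sqrt3}{2\pi z}\Big(e^{\pi i/3}e^{-z_+}F(z_+)+e^{-\pi i/3}e^{-z_-}F(z_-)+\gamma e^{-z}F(z)\Big),
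\]
where $\gamma=2$ if $-\frac\pi6<\theta\le\frac\pi6$ and $\gamma=-1$ otherwise. The three remainders satisfy \eqref{simple} with
\[
C_N=\frac3\pi\exp\Big(\frac1{6N}+\frac1{N-1}\Big)\frac{\Gamma(N)}{3^{N/2}},\qquad N\ge2 .
\]

For an example outside the class of $G$-functions, consider the Wright function
\[
\sum_{k=0}^\infty\frac{(-x)^k}{k!\,\Gamma(1-\nu-\nu k)},
\]
with irrational $\nu\in(0,1)$, which gives the one-sided stable density of index $\nu$. It is a function $H^{1,0}_{1,1}$. With $A=\nu/(1-\nu)$, its normalized parameters are $A_1=A$, $a_1=1-\frac A2$, $B_1=1+A$ and $b_1=\frac12-\frac A2$. Here
\[
\frac{P(s)}{Q(s)}=\frac{\sin\pi(1+A)(s-\frac12)}{\sin\pi A(s-\frac12)},\qquad\Omega=\Big\{\pm\pi(1-2kA):1\le k<\frac1{2A}\Big\},\qquad|d_\omega|=1,\qquad\|V\|=2,
\]
and $\Psi$ has simple poles at $\frac12+k/A$, $k\ge1$. The rate of divergence therefore changes at $\nu=\frac17$: we have $\rho=2\sin\pi A$ for $\nu<\frac17$ and $\rho=1$ for $\nu>\frac17$.

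Finally, Dokchitser's algorithm for $L$-functions of degree $r$ \cite{Dok} requires the inverse Mellin transforms of
\[
(s-w)^{-k}\prod_{j=1}^r\Gamma\Big(\frac{s+\mu_j}2\Big),\qquad k=0,1,2,\ldots .
\]
For large arguments it evaluates them by a continued fraction formed from \eqref{series}, whose convergence is in general supported only by experiment (see \cite[\S5]{Dok} and \cite[\S9.3]{Cohen}). Since $2/(s-w)=\Gamma(\frac{s-w}2)/\Gamma(1+\frac{s-w}2)$, these transforms are multiples of functions $H^{r+k,0}_{k,r+k}$ whose normalized parameters have $A_j=B_j=1/r$. For $r\ge2$, Theorem \ref{thm6} applies with any $0<\beta<\min(1,2\sin^2(\pi/r))$. It provides rational approximations, formed from the same coefficients, that provably converge and come with an error bound. We do not settle the convergence of the continued fraction itself.

\section{Discussion}\label{section6}

We first consider optimal truncation. In the non-terminating case, the proof of Theorem \ref{thm5} shows that $C_N=\mathcal O(N^\tau\rho^{-N}\Gamma(N))$ for some constant $\tau$. With $N=\rho|z|+\mathcal O(1)$, the bound \eqref{simple} gives
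\[
R_N(z)=\mathcal O(|z|^\tau e^{-\rho|z|})
\]
uniformly in all directions. The growth of the factor $\sqrt{e(N+1)}$ cannot be avoided in general, since it already occurs for $K_\nu$ on its Stokes lines \cite{Nemes2}.

For the algebraic series we can choose $\sigma=|z|+\mathcal O(1)$ so that $\kappa(\sigma)$ stays bounded, because $\sigma$ need only keep away from $p$ arithmetic progressions. Then \eqref{algbound} gives $\widehat R_\sigma(z)=\mathcal O(e^{-|z|})$ on every ray. By \eqref{Hdec}, the term of the algebraic series at a simple pole $v$ of $U_2/Q$ with $\Re v>\sigma_0$ is $-\Phi(v)z^{-v}\Res_{s=v}(U_2/Q)$, and $|\Phi(v)|\sim\Gamma(\Re v)$ as $\Re v\to+\infty$. The factor $\Gamma(\sigma)|z|^{-\sigma}$ in \eqref{algbound} thus has the same form as the terms near the point of truncation.

For a numerical illustration, we take the function $\sum_{k\geq0}\Gamma(\frac k2+\frac14)x^k/(\Gamma(k+\frac34)\,k!)$, whose coefficients $(-1)^Nc_N$ are tabulated by Paris \cite[Table 1]{Paris2}. Its normalized parameters are $A_1=\frac13$, $a_1=\frac{11}{12}$, $B_1=B_2=\frac23$, $b_1=\frac13$ and $b_2=\frac7{12}$. We find that
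\[
\Omega=\{\pm\tfrac\pi3\},\qquad|d_\omega|=1,\qquad V=2\sqrt2,\qquad\sigma_0=\tfrac14,\qquad D=\tfrac{103}{192}.
\]
We choose $\sigma=\frac{19}4$, for which $\kappa(\sigma)=1$. The relevant poles of $\Psi$ are $\frac14$ and $\frac{13}4$, with $|r_{v,0}|/(2\pi)\approx0.2983$ and $0.4955$. Table \ref{table1} compares $C_N$ with $|c_N|$. At $N=10$, our constant is within three per cent of the best possible one.

\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
$N$ & $|c_N|$ & $C_N$ & $C_N/|c_N|$\\ \hline
$6$ & $22.6$ & $29.3$ & $1.30$\\
$8$ & $888$ & $955$ & $1.08$\\
$10$ & $6.14\times10^4$ & $6.28\times10^4$ & $1.02$
\end{tabular}}
\end{center}
\caption{The first omitted coefficient and the constant in the bound \eqref{simple}, to three significant figures.}
\label{table1}
\end{table}

The bounds are valid for all parameters, but Theorem \ref{thm5} concerns fixed parameters. For given $A_j$ and $B_j$, the factor $M(N/2)$ stays bounded for large $N$ if $a_j,b_j=\mathcal O(\sqrt N)$, which is the range in which the bounds of \cite{Nemes3} for complex orders are realistic. For larger parameters our bounds may be considerable overestimates. The same is true when two poles of $\Psi$ nearly coincide, unless their contributions to $G$ are estimated together.

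\appendix

\section{Bounds for the gamma quotient and the sine product}\label{appendixa}

\begin{proposition}\label{propA1}
If $\Re s\ge\sigma>\sigma_0$, then $|W(s)-1|\le M(\sigma)-1$. In particular, $|\Phi(s)|\le M(\sigma)|\Gamma(s)|$.
\end{proposition}

\begin{proof}
For $\Re w>0$, Binet's first formula \cite[\S5.9(i)]{NIST} shows that $\log\Gamma(w)$ differs from $(w-\frac12)\log w-w+\frac12\log2\pi$ by at most $1/(12\Re w)$. Combined with the duplication formula, it also gives
\[
\log\Gamma\big(w+\tfrac12\big)=w\log w-w+\tfrac12\log2\pi-\int_0^{+\infty}\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)\frac{e^{-wt}}tdt .
\]
The bracket lies between $0$ and $t/24$, because $(1-x^2/6)\sinh x<x<\sinh x$ for $x>0$. The integral is therefore at most $1/(24\Re w)$ in modulus.

Let $(b,B)$ be any of the pairs $(a_j,A_j)$, $(b_j,B_j)$. Put $b'=b-\frac12$ and $w=Bs+b'$. By Taylor's formula,
\[
w\log w-w=(Bs+b')\log(Bs)-Bs+b'^2\int_0^1\frac{1-x}{Bs+xb'}dx ,
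\]
where $\Re(Bs+xb')\ge B(\sigma-\sigma_0)$. Hence
\[
\Big|\log\Gamma(Bs+b)-(Bs+b')\log(Bs)+Bs-\tfrac12\log2\pi\Big|\le\frac{12|b'|^2+1}{24B(\sigma-\sigma_0)} .
\]
When these expressions are inserted into $W=\Phi/\Gamma$, the main terms cancel by \eqref{norm} and the choice of $h$ and $\lambda$. Thus $W(s)=e^\varepsilon$ with $|\varepsilon|\le\log M(\sigma)$, and the proposition follows.
\end{proof}

\begin{proposition}\label{propA2}
If $\sigma$ is admissible and $y$ is real, then $|Q(\sigma+iy)|\ge e^{\alpha|y|}/\kappa(\sigma)$.
\end{proposition}

\begin{proof}
For real $x$ and $\eta$, we have $|2\sin\pi(x+i\eta)|\ge2|\sin\pi x|\cosh\pi\eta\ge|\sin\pi x|e^{\pi|\eta|}$. Apply this to each factor of $Q$, with $x=\Re a_j+A_j\sigma$ and $\eta=\Im a_j+A_jy$.
\end{proof}

\end{document}
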